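\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\av}{av}

\title[Eigenvalue estimates on metric trees]{A short proof of the eigenvalue estimates for Schr\"odinger operators on regular metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Lieb-Thirring and Cwikel-Lieb-Rozenblum inequalities of Ekholm, Frank and Kova\v r\'{\i}k on regular metric trees of global dimension $d$. It covers their whole range of parameters, endpoints included, and uses only the Schwarz inequality, an integration by parts and the variational principle. The potential need not be symmetric. We also decide the limiting case which they left open.
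\end{abstract}

\maketitle

\section{Introduction}

The Lieb-Thirring inequality \cite{LT} bounds the eigenvalue moment $\tr(-\Delta-V)_-^\gamma$ of a Schr\"odinger operator in $L_2(\R^d)$ by a multiple of $\int V_+^{\gamma+d/2}\,dx$, where $s_\pm:=\max\{\pm s,0\}$. Its most delicate cases are the endpoints: $\gamma=0$ for $d\geq3$, due to Cwikel, Lieb and Rozenblum, and $\gamma=1/2$ for $d=1$, due to Weidl \cite{W}. An account of the subject is given in \cite{FLW}.

A metric tree $\Gamma$ is one-dimensional at small scales, but it may have a larger dimension at infinity. Suppose that $\Gamma$ is regular and that the number of points at distance $t$ from the root is comparable to $(1+t)^{d-1}$. Ekholm, Frank and Kova\v r\'{\i}k \cite[Thm.~2.7]{EFK1} proved that the Neumann Laplacian on such a tree satisfies
\begin{equation}\label{eq:intro}
\tr(-\Delta_{\mathcal N}-V)_-^\gamma\leq C\int_\Gamma V(x)_+^{\gamma+\frac{1+a}2}(1+|x|)^a\,dx
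\end{equation}
for potentials which depend only on the distance $|x|$ to the root. Their range of $a$ and $\gamma$ is optimal up to one limiting case. The purpose of this paper is to prove their theorem by an elementary and self-contained argument.

The proof in \cite{EFK1} starts from the decomposition of the operator into half-line operators \cite{C,NS}. The lowest eigenvalue on the half-line is estimated by duality from a family of weighted Sobolev interpolation inequalities. The other eigenvalues are compared with those of $-d^2/dr^2-1/(4r^2)-V$, for which Lieb-Thirring bounds are quoted from \cite{EF1,EF2}. The endpoint bound in \cite{EF2} rests in turn on bracketing and on estimates for a Green function built from Bessel functions. The case $\gamma=0$ has a separate proof, which uses oscillation theory and the characterization of weights in Hardy-Sobolev inequalities.

Two later papers go beyond symmetric potentials. Solomyak \cite{S2} derived sharper bounds for $\gamma=0$ from the Birman-Schwinger principle and the Schatten class estimates of \cite{NS}. Frank and Kova\v r\'{\i}k \cite{FK} derived two-term Lieb-Thirring inequalities from heat kernel bounds. These bounds come from the half-line decomposition, combined with the theorem of Grigor'yan and Saloff-Coste or with Nash's method.

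None of these results is used below. We work directly on the tree, in two steps. First we treat the case where \eqref{eq:intro} is linear in $V$. We cut $\Gamma$ into subtrees such that a subtree of height $\ell$ carries at most one negative eigenvalue, of modulus at most $\ell^{-2}$. Then we obtain all other cases at once, including $\gamma=0$, by discarding the part of $V$ which lies below a Hardy weight.

Both steps have antecedents. The rule which fixes the size of the pieces is Weidl's \cite{W}, in the weighted form used on the half-line by Ekholm and Frank \cite{EF2}. Partitions of trees adapted to a potential occur in \cite{S1}, and averaging over paths is a familiar device in the theory of networks \cite{LP}. The second step is the argument of Lieb and Thirring \cite{LT} and Aizenman and Lieb \cite{AL}, with the constant shift of the potential replaced by an energy-dependent Hardy weight. For $\gamma=0$, a linear bound was combined with a Hardy weight in \cite{NS}; see \cite[Thm.~4.1]{S2}, and \cite{FLR} for a related splitting of the potential. Our contribution is to choose the subtrees and the weights so that these ideas give the whole theorem, with local estimates that take a few lines.

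\section{Main results and discussion}

\subsection{Preliminaries}

Let $\Gamma$ be a metric tree of infinite height with root $o$ and with no leaves other than $o$. We write $[z,x]$ for the path from $z$ to $x$, $|x|$ for the length of $[o,x]$, and
\[
\rho(x):=1+|x|,\qquad g(t):=\#\{x\in\Gamma:\ |x|=t\}.
\]
We assume throughout that $\Gamma$ is \emph{regular}: the number and the length of the edges which leave a vertex depend only on its distance to $o$. We also assume that $\Gamma$ has \emph{global dimension} $d\geq1$, that is,
\begin{equation}\label{eq:dim}
c_1(1+t)^{d-1}\leq g(t)\leq c_2(1+t)^{d-1},\qquad t\geq0,
\end{equation}
with positive constants $c_1,c_2$. We put $\kappa:=c_2/c_1$.

For a point $z\in\Gamma$, not necessarily a vertex, and $0<\ell\leq\infty$ let
\[
T(z,\ell):=\{x\in\Gamma:\ z\in[o,x],\ |x|\leq|z|+\ell\}
\]
be the subtree with \emph{base} $z$ and \emph{height} $\ell$. Its points with $|x|=|z|+\ell$ are called \emph{tips}. By regularity, $T(z,\ell)$ has $g(t)/g(|z|)$ points on each level $|x|=t$ which it meets. Hence, if $\ell<\infty$, a point $x\in T(z,\ell)$ lies on the fraction $g(|z|)/g(|x|)$ of the paths from the base to the tips. Writing $\av_y$ for the arithmetic mean over the tips $y$, we thus have for $F\geq0$
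\begin{equation}\label{eq:av}
\av_y\int_{[z,y]}F\,dx=\int_{T(z,\ell)}F(x)\,\frac{g(|z|)}{g(|x|)}\,dx .
\end{equation}

The space $H^1(\Gamma)$ is formed by the continuous functions $u$ which are locally absolutely continuous on the edges and satisfy $u,u'\in L_2(\Gamma)$. The Neumann Laplacian $H:=-\Delta_{\mathcal N}$ is the operator of the form $\int_\Gamma|u'|^2\,dx$ on $H^1(\Gamma)$. Potentials are real and locally integrable. Sums of operators and inequalities between them are meant in the form sense. The proofs will show that $V_+$ has relative form bound less than one whenever the right side of the estimate in question is finite.

For a lower bounded operator $A$ let $N(A)=\tr A_-^0$ be the dimension of its negative spectral subspace. Then
\begin{equation}\label{eq:layer}
N(A)=\lim_{\tau\downarrow0}N(A+\tau),\qquad
\tr A_-^\gamma=\gamma\int_0^\infty\tau^{\gamma-1}N(A+\tau)\,d\tau\quad(\gamma>0).
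\end{equation}
By the variational principle, $N(A)\leq n$ if the form of $A$ is non-negative on a subspace of its domain defined by $n$ linear conditions. By the same principle we may assume in all proofs that $V\geq0$.

\subsection{Eigenvalue estimates}

For symmetric $V$ the following statement is \cite[Thm.~2.7]{EFK1}. The weight is written there as $g(|x|)^{a/(d-1)}$. This is comparable to $\rho^a$ if $d>1$, and has to be read as $\rho^a$ if $d=1$.

\begin{theorem}[\textbf{LT and CLR bounds}]\label{main}
Let $\Gamma$ be a regular metric tree of global dimension $d\geq1$, and let $a\geq0$ and $\gamma$ satisfy one of the following conditions.
\begin{enumerate}
\item $\gamma\geq\frac{1-a}2$, where $a\leq d-1$ if $d<2$, and $a<1$ if $d\geq2$.
\item $d\leq2$ and $\gamma>(1+a)\frac{2-d}{2d}$, where $a>d-1$ if $d<2$, and $a\geq1$ if $d=2$.
\item $d>2$, $a\geq1$ and $\gamma\geq0$.
\end{enumerate}
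Then there is a constant $C=C(\gamma,a,d,\kappa)$ such that every potential $V$, symmetric or not, satisfies
\begin{equation}\label{eq:main}
\tr(H-V)_-^\gamma\leq C\int_\Gamma V_+^{\gamma+\frac{1+a}2}\rho^a\,dx .
\end{equation}
\end{theorem}

Whether equality may be allowed in the condition on $\gamma$ in (2) when $d<2$ was left open in \cite[Rem.~2.11]{EFK1}. A small addition to our argument gives the answer.

\begin{theorem}[\textbf{The limiting case}]\label{limit}
Let $1\leq d<2$, $a>d-1$ and $\gamma=(1+a)\frac{2-d}{2d}$. If $d>1$, then \eqref{eq:main} holds for all $V$. If $d=1$, it fails even for symmetric $V$.
\end{theorem}

\subsection{Discussion}

\begin{remark}[\textbf{Range of parameters}]
By \cite[Rems.~2.10--2.12]{EFK1}, inequality \eqref{eq:main} fails for all $a$ and $\gamma\geq0$ not mentioned in the two theorems. Its range of validity is therefore completely determined.
\end{remark}

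\begin{remark}[\textbf{Scope}]
Our constants are explicit, but not sharp. The paper \cite{EFK1} also counts eigenvalues with general weights and on homogeneous trees (Theorems 2.4 and 2.8 there). These are separate results, which we neither use nor reprove.
\end{remark}

\subsection{The two ingredients}

The first ingredient is the case of \eqref{eq:main} in which $V$ appears linearly.

\begin{proposition}\label{linear}
Let $0\leq b\leq\min\{1,d-1\}$, with $b<1$ if $d=2$. Then
\begin{equation}\label{eq:linear}
\tr(H-V)_-^{\frac{1-b}2}\leq K\int_\Gamma V_+\,\rho^b\,dx ,
\end{equation}
where $K:=2+\frac{4\kappa}{1-b}$ if $b<1$ and $K:=2+\frac{4\kappa}{d-2}$ if $b=1$. If the integral is finite, then $V_+$ has form bound zero relative to $H$.
\end{proposition}

The second is a Hardy inequality. For $\sigma=2$ it is contained, up to the value of the constant, in \cite{EFK2}.

\begin{lemma}\label{hardy}
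Let $0\leq\sigma\leq2$ and $\sigma<d$, and put $S:=1+32\kappa(d-\sigma)^{-2}$. Then
\begin{equation}\label{eq:hardy}
\tau^{1-\frac\sigma2}\rho^{-\sigma}\leq S\,(H+\tau)\qquad\text{for all }\tau>0 .
\end{equation}
\end{lemma}

\subsection{Outline of the paper}

Section \ref{sec:main} deduces Theorem \ref{main} from the two ingredients. Section \ref{sec:ineq} contains a pointwise bound on subtrees and the proof of Lemma \ref{hardy}. Proposition \ref{linear} is proved in Section \ref{sec:linear}, and this completes the proof of Theorem~\ref{main}. Section \ref{sec:limit} is needed only for Theorem \ref{limit}.

\section{Reduction to the linear estimate}\label{sec:main}

Taking Proposition \ref{linear} and Lemma \ref{hardy} for granted, we give the

\begin{proof}[Proof of Theorem \ref{main}]
Put $p:=\gamma+\frac{1+a}2$ and $\delta:=\min\{d,2\}$. In all three cases $p\geq1$. The value $p=1$ occurs only in case (1), and in case (3) with $a=1$. It is covered by Proposition \ref{linear} with $b=a$.

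Let $p>1$. Then $1+a<\delta p$, except in case (3) with $\gamma=0$, where $1+a=\delta p$. Indeed, in case (1) we have $1+a\leq\delta$, in case (2) the inequality is the hypothesis on $\gamma$, and in case (3) we have $\delta p-1-a=2\gamma$. Define
\[
\lambda:=\frac a{\delta p-1},\qquad b:=\lambda(\delta-1),\qquad\sigma:=\lambda\delta .
\]
Either $0\leq\lambda<1$, or $\lambda=1$ and $d>2$. In both situations $b$ is admissible in Proposition \ref{linear} and $\sigma$ in Lemma \ref{hardy}. Moreover,
\begin{equation}\label{eq:exp}
a=b+(p-1)\sigma,\qquad\gamma=\tfrac{1-b}2+(p-1)\left(1-\tfrac\sigma2\right).
\end{equation}

Let $V\geq0$ and $\int_\Gamma V^p\rho^a\,dx<\infty$. For $\tau>0$ put
\[
U_\tau:=(2S)^{-1}\tau^{1-\frac\sigma2}\rho^{-\sigma},\qquad W_\tau:=V\chi_{\{V>U_\tau\}} .
\]
Since $W_\tau\leq V^pU_\tau^{1-p}$, the function $W_\tau\rho^b$ is integrable. We have $V\leq U_\tau+W_\tau$, and $U_\tau\leq\frac12(H+\tau)$ by Lemma \ref{hardy}. Hence $V$ has relative form bound at most $\frac12$, and
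\[
H-V+\tau\geq\tfrac12\,(H-2W_\tau+\tau).
\]
Proposition \ref{linear} now gives
\begin{equation}\label{eq:count}
N(H-V+\tau)\leq\tau^{-\frac{1-b}2}\tr(H-2W_\tau)_-^{\frac{1-b}2}
\leq2K\tau^{-\frac{1-b}2}\int_{\{V>U_\tau\}}V\rho^b\,dx .
\end{equation}

If $\sigma=2$, then $b=1$ and $\gamma=0$. The right side of \eqref{eq:count} is then at most $2K(2S)^{p-1}\int_\Gamma V^p\rho^a\,dx$, and we let $\tau\downarrow0$.

If $\sigma<2$, we insert \eqref{eq:count} in \eqref{eq:layer} and substitute $s=\tau^{1-\sigma/2}$. The condition $V>U_\tau$ becomes $s<2SV\rho^\sigma$, and by \eqref{eq:exp}
\begin{align*}
\tr(H-V)_-^\gamma
&\leq\frac{2K\gamma}{1-\sigma/2}\int_\Gamma V\rho^b\int_0^{2SV\rho^\sigma}s^{p-2}\,ds\,dx\\
&=\frac{2K\gamma\,(2S)^{p-1}}{(1-\sigma/2)(p-1)}\int_\Gamma V^p\rho^a\,dx .\qedhere
\end{align*}
\end{proof}

\section{Sobolev and Hardy inequalities}\label{sec:ineq}

The inequalities of this section are proved on a single path and then, where necessary, averaged by means of \eqref{eq:av}.

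\begin{lemma}\label{point}
Let $b$ and $K$ be as in Proposition \ref{linear}, and let $T=T(z,\ell)$ with $\ell<\infty$. Then for all $u\in H^1(\Gamma)$ and $x\in T$
\begin{align}
|u(x)-u(z)|^2&\leq\ell^{1-b}\rho(x)^b\int_T|u'|^2 ,\label{eq:osc}\\
|u(x)|^2&\leq K\ell^{1-b}\rho(x)^b\int_T\left(|u'|^2+\ell^{-2}|u|^2\right).\label{eq:point}
\end{align}
\end{lemma}

\begin{proof}
The path $[z,x]$ has length at most $\min\{\ell,\rho(x)\}\leq\ell^{1-b}\rho(x)^b$, so \eqref{eq:osc} follows from the Schwarz inequality.

For every tip $y$ we have $|u(z)|\leq\int_{[z,y]}(|u'|+\ell^{-1}|u|)$. We average over $y$ with \eqref{eq:av} and apply the Schwarz inequality. With $r:=|z|$ this gives
\[
|u(z)|^2\leq2J\int_T\left(|u'|^2+\ell^{-2}|u|^2\right),\qquad
J:=\int_T\frac{g(r)^2}{g(|x|)^2}\,dx=\int_0^\ell\frac{g(r)}{g(r+s)}\,ds .
\]
By \eqref{eq:dim}, $J\leq\kappa\int_0^\ell(1+s/\rho(z))^{1-d}\,ds$. If $b<1$, we bound the integrand by $(\rho(z)/s)^b$ and get $J\leq\frac\kappa{1-b}\ell^{1-b}\rho(z)^b$. If $b=1$, then $d>2$, and integration up to infinity gives $J\leq\frac\kappa{d-2}\rho(z)$. Now \eqref{eq:point} follows from \eqref{eq:osc}, because $|u(x)|^2\leq2|u(x)-u(z)|^2+2|u(z)|^2$ and $\rho(z)\leq\rho(x)$.
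\end{proof}

\begin{proof}[Proof of Lemma \ref{hardy}]
Let $u\in H^1(\Gamma)$, $\ell:=\tau^{-1/2}$ and $v:=u\min\{1,(2-\rho/\ell)_+\}$. If $|y|=2\ell$, then $v(y)=0$, and integration by parts gives
\[
(d-\sigma)\int_{[o,y]}|v|^2\rho^{d-1-\sigma}\,dx\leq2\int_{[o,y]}|v|\,|v'|\,\rho^{d-\sigma}\,dx .
\]
By the Schwarz inequality,
\[
\int_{[o,y]}|v|^2\rho^{-\sigma}\rho^{d-1}\,dx\leq\frac4{(d-\sigma)^2}\int_{[o,y]}|v'|^2\rho^{2-\sigma}\rho^{d-1}\,dx .
\]
We replace $\rho^{d-1}$ by $g(|x|)$ on both sides, at the cost of a factor $\kappa$, and average over $y$. Since $|v'|^2\leq2(|u'|^2+\tau|u|^2)$, and $\rho^{2-\sigma}\leq4\ell^{2-\sigma}$ on the support of $v$, we obtain
\[
\ell^{\sigma-2}\int_\Gamma|v|^2\rho^{-\sigma}\,dx\leq\frac{32\kappa}{(d-\sigma)^2}\int_\Gamma\left(|u'|^2+\tau|u|^2\right)dx .
\]
Where $\rho\leq\ell$ we have $v=u$, and elsewhere $\ell^{\sigma-2}\rho^{-\sigma}\leq\tau$. This proves \eqref{eq:hardy}.
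\end{proof}

\section{Estimates for the critical moments}\label{sec:linear}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $V\geq0$ and $\int_\Gamma V\rho^b\,dx<\infty$. For $z\in\Gamma$ the function
\[
m_z(\ell):=K\ell^{1-b}\int_{T(z,\ell)}V\rho^b\,dx
\]
is continuous and non-decreasing, and it tends to $0$ as $\ell\downarrow0$. Put
\[
\ell(z):=\sup\{\ell>0:\ m_z(\ell)\leq1\}\in(0,\infty].
\]

\emph{Cutting the tree.} We start with the piece $T(o,\ell(o))$. At each tip $z$ of a piece of finite height we attach the new piece $T(z,\ell(z))$, and so on. This produces at most countably many pieces $T_j=T(z_j,\ell_j)$, which overlap only in base points. If $\ell_j<\infty$, then $m_{z_j}(\ell_j)=1$. Therefore
\begin{equation}\label{eq:sum}
\sum_{\ell_j<\infty}\ell_j^{-(1-b)}=K\sum_{\ell_j<\infty}\int_{T_j}V\rho^b\,dx\leq K\int_\Gamma V\rho^b\,dx .
\end{equation}
In particular, for each $L<\infty$ only finitely many pieces have height at most $L$. It follows that the pieces cover $\Gamma$: if $x$ were not covered, then $[o,x]$ would cross infinitely many pieces from base to tip, all of height at most $|x|$.

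\emph{Estimates on a piece.} We multiply \eqref{eq:point} and \eqref{eq:osc} by $V(x)$ and integrate. Since $m_{z_j}(\ell)\leq1$ for finite $\ell\leq\ell_j$, and $K\geq1$, we find for $u\in H^1(\Gamma)$
\begin{align}
\int_{T_j}V|u|^2\,dx&\leq\int_{T_j}\left(|u'|^2+\ell_j^{-2}|u|^2\right)dx,\label{eq:one}\\
\int_{T_j}V|u|^2\,dx&\leq\int_{T_j}|u'|^2\,dx\qquad\text{if }u(z_j)=0 .\label{eq:two}
\end{align}
If $\ell_j=\infty$, we argue on $T(z_j,\ell)$ and let $\ell\to\infty$; then \eqref{eq:one} holds with $\ell_j^{-2}=0$. As $\inf_j\ell_j>0$, summing \eqref{eq:one} shows that $V\leq H+\mathrm{const}$. The same is true for every multiple of $V$, so $V$ has relative form bound zero.

\emph{Counting.} Let $\tau>0$, and suppose that $u(z_j)=0$ for all $j$ with $\ell_j^{-2}>\tau$. We use \eqref{eq:two} for these $j$ and \eqref{eq:one} for the others. Summation gives $\int_\Gamma V|u|^2\,dx\leq\int_\Gamma(|u'|^2+\tau|u|^2)\,dx$. By the variational principle,
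\[
N(H-V+\tau)\leq\#\{j:\ \ell_j^{-2}>\tau\}.
\]
By \eqref{eq:layer}, $\tr(H-V)_-^{(1-b)/2}$ is thus at most the left side of \eqref{eq:sum}. This proves \eqref{eq:linear}.
\end{proof}

\section{The limiting case}\label{sec:limit}

Under the assumptions of Theorem \ref{limit} the exponent $p=\gamma+\frac{1+a}2$ satisfies
\[
p>1,\qquad a=dp-1,\qquad\gamma=p\left(1-\tfrac d2\right).
\]
The parameters of Section \ref{sec:main} are now $b=d-1$ and $\sigma=d$, so Lemma \ref{hardy} just fails to apply. As in \cite{EFK1}, we split off the lowest eigenvalue by a Dirichlet condition at the root. Let $H_D$ be the operator of the form $\int_\Gamma|u'|^2\,dx$ on $\{u\in H^1(\Gamma):u(o)=0\}$.

\begin{proof}[Proof of Theorem \ref{limit}]
Let $1<d<2$, $V\geq0$ and $0<I:=\int_\Gamma V^p\rho^a\,dx<\infty$. If $u(o)=0$, then integration by parts gives for every $y\in\Gamma$
\[
(2-d)\int_{[o,y]}|u|^2\rho^{d-3}\,dx\leq2\int_{[o,y]}|u|\,|u'|\,\rho^{d-2}\,dx .
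\]
We apply the Schwarz inequality, average as in the proof of Lemma \ref{hardy} and let $|y|\to\infty$. The result is $\rho^{-2}\leq4\kappa(2-d)^{-2}H_D$. Since $\tau^{1-d/2}\rho^{-d}\leq\rho^{-2}+\tau$, inequality \eqref{eq:hardy} holds for $H_D$ with $\sigma=d$ and $S=4\kappa(2-d)^{-2}$. Proposition \ref{linear} holds for $H_D$ by the variational principle. The argument of Section \ref{sec:main}, from \eqref{eq:exp} on, therefore gives
\begin{equation}\label{eq:dir}
\tr(H_D-V)_-^\gamma\leq C_1I .
\end{equation}

Let $\tau>0$ and write $Q[u]:=\int_\Gamma(|u'|^2+\tau|u|^2)\,dx$. Applying \eqref{eq:dir} to $cV$, where $C_1c^pI=\tau^\gamma$, we get $H_D-cV\geq-\tau$, that is,
\[
\int_\Gamma V|v|^2\,dx\leq(C_1I)^{1/p}\,\tau^{\frac d2-1}Q[v]\qquad\text{if }v(o)=0 .
\]
For arbitrary $u\in H^1(\Gamma)$ take $v:=(|u|-|u(o)|)_+$. Then $v(o)=0$, $Q[v]\leq Q[u]$ and $|u|\leq|u(o)|+v$. By \eqref{eq:point} and by H\"older's inequality,
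\[
|u(o)|^2\leq K\tau^{\frac d2-1}Q[u],\qquad
\int_\Gamma V\,dx\leq I^{1/p}\Big(\int_\Gamma\rho^{-\frac{dp-1}{p-1}}\,dx\Big)^{1-1/p}.
\]
The last integral is finite, because $d>1$ implies $\frac{dp-1}{p-1}>d$. Altogether,
\[
\int_\Gamma V|u|^2\,dx\leq(C_2I)^{1/p}\,\tau^{\frac d2-1}Q[u]\qquad\text{for all }u\in H^1(\Gamma),\ \tau>0 .
\]
Thus $V$ has relative form bound zero, and the choice $\tau^\gamma=C_2I$ gives $H-V\geq-\tau$. So the lowest eigenvalue contributes at most $C_2I$ to $\tr(H-V)_-^\gamma$. The form domain of $H_D$ has codimension one in that of $H$, so the other eigenvalues contribute at most $\tr(H_D-V)_-^\gamma$. In view of \eqref{eq:dir}, this proves \eqref{eq:main}.

Now let $d=1$, so that $1\leq g\leq c_2$, $a=p-1$ and $\gamma=p/2$. For $L>0$ put
\[
V:=\frac{4c_2}{L\ln(1+L)}\,\rho^{-1}\chi_{\{|x|<L\}},\qquad u:=(2-|x|/L)_+ .
\]
Then $\int_\Gamma|u'|^2\,dx\leq2c_2/L$, $\int_\Gamma V|u|^2\,dx\geq4c_2/L$ and $\int_\Gamma|u|^2\,dx\leq8c_2L$. Hence $H-V$ has an eigenvalue not exceeding $-(2L)^{-2}$, and the left side of \eqref{eq:main} is at least $(2L)^{-p}$. The integral on the right side is at most $c_2(4c_2/L)^p(\ln(1+L))^{1-p}$. Since $p>1$, inequality \eqref{eq:main} fails as $L\to\infty$.
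\end{proof}

\end{document}
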